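\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Polynomials with bounded roots]{Divisibility and asymptotics for the volumes of polynomials with bounded roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v_d^{(s)}$ be the volume of the set of monic real polynomials of degree $d$ that have all roots in the open unit disk and exactly $s$ pairs of nonreal roots. Kirschenhofer and Thuswaldner wrote $v_d^{(s)}/v_d^{(0)}$ as an alternating sum of determinants and deduced that it is an integer. We sharpen their theorem in two directions. First, this integer is divisible by $2^s$, and the exponent is optimal for each $s$. For $s\ge d/4$ we find the exact exponent of $2$ in it, which is about $(4s-d)^2/2$. Second, we determine $v_d^{(s)}$ up to a factor $1+o(1)$ as $d\to\infty$, uniformly in the whole range $0\le s\le d/2$. The answer involves elliptic integrals and the Barnes $G$-function. The proofs use Hahn polynomials, Heun polynomials, and the Liouville--Green approximation.
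\end{abstract}

\maketitle

\section{Introduction}

A monic polynomial is called \emph{contractive} if its roots lie in the open unit disk. The coefficient vectors of the real contractive polynomials of degree $d$ fill the \emph{Schur--Cohn region} $\mathcal{E}_d\subset\R^d$, whose study goes back to Schur~\cite{Schur} and Cohn~\cite{Cohn}. Akiyama and Peth\H{o}~\cite{AP} split $\mathcal{E}_d$ according to the number $s$ of pairs of nonreal roots. We write $v_d$ for the volume of $\mathcal{E}_d$ and $v_d^{(s)}$ for the volumes of the pieces. By Fam~\cite{Fam} and by \cite{AP}, respectively,
\[
v_d=2^d\prod_{j=1}^{\lfloor d/2\rfloor}\Big(1+\frac1{2j}\Big)^{2j-d},\qquad
v_d^{(0)}=2^{d(d+1)/2}\prod_{j=1}^d\frac{(j-1)!^2}{(2j-1)!}.
\]
Hence it suffices to understand the ratios
\[
\rho_d^{(s)}:=v_d^{(s)}/v_d^{(0)}.
\]
Akiyama and Peth\H{o} conjectured that they are integers. Kirschenhofer and Weitzer~\cite{KW} proved this for $s=1$, and Kirschenhofer and Thuswaldner proved it in general. Throughout, $d\ge2$ and $n=\lfloor d/2\rfloor$.

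\begin{theorem}[{\cite[Theorem~5.1]{KT}}]\label{thm:KT}
Let $T_a=\frac{(d+a)!}{2\,(d-a)!\,a!^2}$. For $0\le s\le n$ the ratio $\rho_d^{(s)}$ is an integer, and
\begin{equation}\label{eq:KT}
\rho_d^{(s)}=\sum_{K\subseteq\{1,\dots,n\}}(-1)^{s+|K|}\binom{n-|K|}{s-|K|}\prod_{k\in K}T_{2k}\prod_{\substack{j<k\\ j,k\in K}}\frac{(k-j)^2}{(k+j)^2}.
\end{equation}
\end{theorem}

The alternating sum \eqref{eq:KT} shows neither how divisible nor how large these integers are. As far as we know, this has been settled only at the two ends of the range. For $s=1$ the formula of \cite{KW} in terms of Legendre polynomials gives
\begin{equation}\label{eq:KW}
\rho_d^{(1)}\sim\frac{(3+2\sqrt2)^{d+1/2}}{8\sqrt[4]{2}\,\sqrt{\pi d}}.
\end{equation}
For $d=2s$ one has $\rho_{2s}^{(s)}=2^{2s(s-1)}\binom{2s}s$ by \cite[Theorem~2.1]{KT}. This case was also treated by Calegari and Huang~\cite{CH}, who found that the proportion of contractive polynomials without real roots decays like $d^{-3/8}$.

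Similar questions have been studied for the real eigenvalues of random matrices. The exponent $3/8$ occurs again for truncated orthogonal matrices (Gebert and Poplavskyi~\cite{GP}; see also Poplavskyi and Schehr~\cite{PS}). For real Ginibre and elliptic matrices, logarithmic asymptotics in intermediate ranges are given in \cite{BJLS,GPTW}.

We answer both questions on $\rho_d^{(s)}$. Our first result, Theorem~\ref{thm:two}, strengthens the integrality statement to
\[
2^s\mid\rho_d^{(s)},\qquad 2^{-s}\rho_d^{(s)}\equiv\binom{\lfloor (d+2)/4\rfloor}{s}\pmod 2,
\]
and gives the exact power of $2$ in $\rho_d^{(s)}$ for all $s\ge d/4$. When $s<\lfloor(d+2)/4\rfloor$ and the binomial coefficient is even, we obtain only divisibility by $2^{s+1}$.

Our second result, Theorem~\ref{thm:main}, is an asymptotic formula for $v_d^{(s)}$ with relative error $o(1)$, uniformly in \emph{all} $s\le d/2$. For instance, if $s/d$ stays in a compact subset of $(0,1/2)$ and $N=d+\frac12$, it has the shape
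\[
\rho_d^{(s)}\sim c(s/N)\,2^{-s}N^{-1/12}\exp\big(N^2\Phi(s/N)\big),
\]
where $c$ and $\Phi$ are explicit in terms of elliptic integrals.

The first result comes from a $2$-adic study of the determinants in \cite{KT}. For the second we diagonalize the weighted Hilbert matrix behind \eqref{eq:KT} by means of a commuting differential operator of Heun type. This device is classical. Gr\"unbaum~\cite{Gr} used it for the Hilbert matrix, \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS} used it for weighted Hankel matrices, and integral equations for Heun polynomials go back to Lambe and Ward~\cite{LW}. We then compute the eigenvalues by the Liouville--Green method (see Olver~\cite{Olver}), accurately enough to control products of order $d$ of them.

Section~\ref{sec:two} treats the power of two and is independent of the rest. Section~\ref{sec:prep} replaces \eqref{eq:KT} by a product formula and collects auxiliary results. In Section~\ref{sec:eig} we estimate the eigenvalues. Section~\ref{sec:main} contains the asymptotic formula and some special cases. Implied constants are absolute unless a parameter is declared fixed. Standard facts on special functions can be found in \cite{NIST}.

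\section{The power of two in the volume ratios}\label{sec:two}

\begin{theorem}\label{thm:two}
Let $0\le s\le d/2$ and $m=\lfloor(d+2)/4\rfloor$.
\begin{enumerate}
\item[(i)] The number $2^{-s}\rho_d^{(s)}$ is an integer, and it is congruent to $\binom ms$ modulo $2$.
\item[(ii)] If $s\ge m$, then
\[
\ord_2\rho_d^{(s)}=s+\sum_{j=m+1}^{s}\ord_2\frac{(2j-2)!^4}{(d-2j+2)!\,(d-2j+1)!^2\,(d-2j)!}.
\]
\end{enumerate}
\end{theorem}

The choice $d=4s$ shows that the exponent $s$ in (i) is optimal. Since $\ord_2t!=t+O(\log(t+2))$, the exponent in (ii) is $\frac12(4s-d)^2+O(d\log d)$. For $d=8$ the ratios are $1$, $66428$, $56138244$, $1447738880$, $1174405120$, with exponents $0,2,2,9,25$.

Put $n'=\lceil d/2\rceil$, so that $m=\lceil n/2\rceil$. By \cite[Theorem~4.4]{KT}, $v_d^{(s)}/2^{d+s}$ is the coefficient of $u^s$ in the $n'\times n'$ determinant with entries
\[
\frac1{(2k-1)(2j+2k-1)}+\frac{u}{(2j)^2-(2k-1)^2}\qquad(1\le j\le n,\ 1\le k\le n'),
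\]
to which the row $(1/(2k-1))_k$ is appended if $d$ is odd. We multiply column $k$ by $2k-1$. The entries become the values of $H+uC$ at $(X,Y)=(2j,2k-1)$, where
\[
H=\frac1{X+Y},\qquad C=\frac{Y}{X^2-Y^2},
\]
and the appended row becomes $(1,\dots,1)$.

Let $\OO$ be the ring of rationals with odd denominator, and set
\[
\mathcal A=\OO[X]\Big/\prod_{j=1}^{n}(X-2j),\qquad \mathcal A'=\OO[Y]\Big/\prod_{k=1}^{n'}(Y-2k+1).
\]
With $y=Y-1$, the reduction of $\mathcal A\otimes\mathcal A'$ modulo $2$ is $\mathbb F_2[X,y]/(X^n,y^{n'})$. Hence $X\pm Y$ are units, and $H,C\in\mathcal A\otimes\mathcal A'$. We will use that
\begin{equation}\label{eq:pascal}
\det\bigg(\binom{i+l}{i}\bigg)_{0\le i<t,\ l_0\le l<l_0+t}=1\qquad(t,l_0\ge0).
\end{equation}
This is a Vandermonde determinant, as $\binom{i+l}i$ is a polynomial in $l$ with leading term $l^i/i!$.

\begin{lemma}\label{lem:coord}
Let $(e_a)_{0\le a<n}$ and $(e'_b)_{0\le b<n'}$ be $\OO$-bases of $\mathcal A$ and $\mathcal A'$, with $e'_n=1$ if $d$ is odd. Let $H_{ab}$ and $C_{ab}$ be the coordinates of $H$ and $C$ in the basis $e_a\otimes e'_b$. Then
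\begin{equation}\label{eq:pencil}
\sum_s2^{-s}\rho_d^{(s)}u^s=\frac{\det(H_{ab}+uC_{ab})_{0\le a,b<n}}{\det(H_{ab})_{0\le a,b<n}}.
\end{equation}
The denominator is a unit of $\OO$, and the quotient is congruent to $(1+u)^m$ modulo $2$.
\end{lemma}

\begin{proof}
Passing from values to coordinates multiplies the matrix on both sides by invertible matrices that do not depend on $u$. For odd $d$ the row of ones becomes $(0,\dots,0,1)$. This gives \eqref{eq:pencil}. A change of bases multiplies the denominator by a unit, so we may take $e_a=X^a$ and $e'_b=y^{n'-1-b}$. Modulo $2$ we have
\begin{equation}\label{eq:Hmod}
H\equiv\sum_{i,l}\binom{i+l}iX^iy^l,\qquad H+uC\equiv\frac{X+(1+u)Y}{1+X^2+y^2}.
\end{equation}
By the first congruence and \eqref{eq:pascal} the denominator is a unit. By the second, adding $uC$ multiplies the $m$ rows with even $a$ by $1+u$ and leaves the other rows unchanged.
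\end{proof}

Together with the integrality in Theorem~\ref{thm:KT}, this proves (i). For (ii) we need bases adapted to the fact that $C$ is even in $X$ and odd in $Y$. The next lemma is essentially a terminating case of a continued fraction of Ramanujan \cite[Chapter~12, Entry~33]{Berndt}.

\begin{lemma}\label{lem:hahn}
Let $1\le p\le l$ be integers, and put
\[
\varpi(Z)=\prod_{x=0}^{p-1}\big(Z-(l-p+1+2x)\big),\qquad c_0=pl,\qquad c_i=\frac{(p^2-i^2)(l^2-i^2)}{4i^2-1}\quad(i\ge1).
\]
Define $S_0=1$, $S_1=Z$, $S_{p+1}=ZS_p-c_0^2S_{p-1}$, and $S_{t+1}=ZS_t+c_{|t-p|}S_{t-1}$ for $t\ne p$. Then $S_t\in\OO[Z]$ is monic of degree $t$, has the parity of $t$, and
\[
S_{p+i}\equiv(-1)^ic_0c_1\cdots c_i\,S_{p-1-i}\pmod\varpi\qquad(0\le i<p).
\]
\end{lemma}

\begin{proof}
Only the congruence needs proof. Let $x\in\{0,\dots,p-1\}$ and $Z=l-p+1+2x$. The three-term recurrence \cite[(9.5.3)]{KLS} of the Hahn polynomials $Q_i={}_3F_2(-i,i+1,-x;l+1,1-p;1)$ reads
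\[
ZQ_i=\frac{(l+i+1)(i+1-p)}{2i+1}Q_{i+1}+\frac{(p+i)(l-i)}{2i+1}Q_{i-1}\qquad(0\le i<p),
\]
where $Q_{-1}:=Q_0=1$ and the first term is absent for $i=p-1$. Thus the $p$ roots of $\varpi$ are the eigenvalues of a tridiagonal matrix with diagonal $(c_0,0,\dots,0)$, whose opposite off-diagonal entries have the products $-c_1,\dots,-c_{p-1}$. Its characteristic polynomial is $S_p-c_0S_{p-1}$. So $\varpi=S_p-c_0S_{p-1}$, which is the case $i=0$. If the claim holds up to $i\le p-2$, then
\[
S_{p+i+1}\equiv(-1)^ic_0\cdots c_i\,(ZS_{p-1-i}-S_{p-i})=(-1)^{i+1}c_0\cdots c_{i+1}S_{p-2-i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}\,(ii)]
The case $s=m$ follows from (i). Let $s>m$, so that $2s>n'$.

We apply Lemma~\ref{lem:hahn} to $\mathcal A$ with $(p,l)=(n,n+1)$, and to $\mathcal A'$ with $(p,l)=(n',n')$. In the second case we write $c_i'$ and $S_t'$. All $c_i$ are even, while $c'_i$ is even if and only if $i\equiv n'\pmod 2$. The recurrences therefore give
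\begin{equation}\label{eq:Smod}
S_t(X)\equiv X^t,\qquad S'_{2i}(Y)\equiv y^{2i},\qquad S'_{2i+1}(Y)\equiv Yy^{2i}\pmod2.
\end{equation}
We have $S_{2a}=\delta_ae_a$ in $\mathcal A$ and $S'_{2b+1}=\delta'_be'_b$ in $\mathcal A'$, where
\[
(\delta_a,e_a)=\begin{cases}(1,\,S_{2a}),&2a<n,\\ (\pm c_0\cdots c_{2a-n},\,S_{2n-1-2a}),&n\le 2a<2n,\end{cases}
\]
\[
(\delta'_b,e'_b)=\begin{cases}(1,\,S'_{2b+1}),&2b+1<n',\\ (\pm c'_0\cdots c'_{2b+1-n'},\,S'_{2n'-2-2b}),&n'\le 2b+1<2n'.\end{cases}
\]
The $e_a$ are monic and their degrees run through $0,\dots,n-1$, so they form a basis. The same holds for the $e_b'$, and $e'_{n'-1}=1$.

Next we expand $1/(U-V)$ in the ring $\OO[U,V]/\big(\prod_j(U-4j^2),\prod_k(V-(2k-1)^2)\big)$. As a basis we take the products $S_{2a}(X)S'_{2b+1}(Y)/Y$, viewed as polynomials in $U=X^2$ and $V=Y^2$. By \eqref{eq:Smod} they reduce to $U^a(V-1)^b$ modulo $2$. Hence
\[
C_{ab}=\delta_aB_{ab}\delta'_b\qquad\text{with}\quad B_{ab}\in\OO,\quad B_{ab}\equiv\binom{a+b}a\pmod2 .
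\]
The coefficient of $u^s$ in the numerator of \eqref{eq:pencil} is therefore
\begin{equation}\label{eq:laplace}
\sum_{\substack{I,J\subseteq\{0,\dots,n-1\}\\ |I|=|J|=s}}\pm\prod_{a\in I}\delta_a\prod_{b\in J}\delta'_b\cdot\det B_{I,J}\,\det H_{\overline I,\overline J},
\end{equation}
where bars denote complements.

Consider $I=J=\{0,\dots,s-1\}$. Then $\det B_{I,J}$ is a unit by \eqref{eq:pascal}. For $a,b\ge s$ we have $e_a\equiv X^{2i+1}$ and $e'_b\equiv y^{2l}$ with $i=n-1-a$ and $l=n'-1-b$. By \eqref{eq:Hmod} the part of $H$ that is odd in $X$ is congruent to $\sum\binom{i+l}iX^{2i+1}y^{2l}$. So $H_{ab}\equiv\binom{i+l}i$, and $\det H_{\overline I,\overline J}$ is a unit as well.

The sequences $\ord_2\delta_a$ and $\ord_2\delta'_b$ are nondecreasing. If $s<n$, both increase strictly from index $s-1$ to index $s$, because $c_{2s-n}$ and $c'_{2s-n'}$ are even. Thus every other term of \eqref{eq:laplace} has larger valuation, and
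\[
\ord_2\rho_d^{(s)}=s+\sum_{a<s}\ord_2(\delta_a\delta'_a).
\]
For $a<m$ the product $\delta_a\delta_a'$ is a unit. For $a\ge m$ it equals, up to a unit,
\[
\frac{(2a)!\,(2a+1)!}{(2n-2a-1)!\,(2n-2a)!}\cdot\frac{(2a+1)!^2}{(2n'-2a-2)!^2}.
\]
Now put $j=a+1$ and use $\ord_2(2t+1)!=\ord_2(2t)!$. For both parities of $d$ this gives the stated summand.
\end{proof}

\section{Preparations for the asymptotic analysis}\label{sec:prep}

We first remove the cancellation from \eqref{eq:KT}. Let $\mathcal V$ be the space of real polynomials of degree at most $d$ that vanish at $0$, and set
\[
Lf=x\big[((1-x^2)f')'+d(d+1)f\big].
\]
Since $Lx^a=a(a-1)x^{a-1}+(d-a)(d+a+1)x^{a+1}$, the operator $L$ acts on $\mathcal V$ by a tridiagonal matrix with zero diagonal and positive off-diagonal entries. It therefore has simple real eigenvalues $\kappa_1>\dots>\kappa_d$ with $\kappa_{d+1-j}=-\kappa_j$. The monic eigenpolynomials $f_j$ have degree $d$ and satisfy $f_j(-x)=(-1)^df_{d+1-j}(x)$. They are Heun polynomials.

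\begin{theorem}\label{thm:prod}
We have $\kappa_1<d(d+1)$. The polynomial $f_j$ has $j-1$ zeros in $(0,1)$, $d-j$ zeros in $(-1,0)$, and a simple zero at $0$. The numbers $\mu_j=(-1)^df_j(1)/f_j(-1)$ satisfy $\mu_1>\dots>\mu_d>0$ and $\mu_{d+1-j}=1/\mu_j$, and
\begin{equation}\label{eq:prod}
\sum_{s=0}^n\rho_d^{(s)}t^s=\prod_{j=1}^n(1+\nu_jt),\qquad\text{where}\quad\nu_j=\frac{(\mu_j-1)^2}{2\mu_j}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\langle f,g\rangle=\int_0^1fg\,dx/x$. Integration by parts gives
\[
\langle Lf,g\rangle=\int_0^1\big(d(d+1)fg-(1-x^2)f'g'\big)\,dx .
\]
So $L$ is symmetric for this inner product, and $\kappa_1<d(d+1)$. By Sturm's comparison argument, $f_{j+1}$ has a zero in each of the open intervals into which the zeros of $f_j$ cut $(0,1)$. As no $f_j$ has more than $d-1$ zeros in $(0,1)$, $f_j$ has exactly $j-1$. Reflection gives the remaining zeros.

Let $M$ be the operator on $\mathcal V$ with matrix $\big(2aT_a/(a+b)\big)_{1\le a,b\le d}$ in the basis $x,\dots,x^d$. Define a second inner product by $[x^a,x^b]=\delta_{ab}/(2aT_a)$. Then $[Mf,g]=\langle f,g\rangle$. Moreover, $L$ is symmetric for $[\cdot,\cdot]$, because
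\[
\frac{(a+1)T_{a+1}}{aT_a}=\frac{(d-a)(d+a+1)}{a(a+1)}.
\]
Hence $M$ commutes with $L$, and each $f_j$ is an eigenvector of $M$.

The Legendre polynomial $P_d$ satisfies $P_d(1+2z)=\sum_a2T_az^a$. It follows that
\[
(Mf)(-1)=\int_0^1f(t)\,\frac{d}{dt}P_d(1-2t)\,dt=(-1)^df(1),
\]
since $P_d(1-2t)$ is orthogonal to $f'$. Thus $Mf_j=\mu_jf_j$, and $\mu_{d+1-j}=1/\mu_j$ by reflection.

By Cauchy's determinant formula all minors of $M$ are positive. So $M$ is oscillatory, and so is $L+cI$ for large $c$. An oscillatory matrix has simple positive eigenvalues, and the eigenvector of the $j$th largest one has exactly $j-1$ sign changes \cite[Chapter~II]{GK}. Therefore $\mu_1>\dots>\mu_d>0$.

Finally, let $A$ be the submatrix of $M$ with even indices. The polynomials $f_j(x)+f_j(-x)$ with $j\le n$ are independent eigenvectors of $A$, with eigenvalues $\frac12(\mu_j+\mu_j^{-1})=1+\nu_j$. By Cauchy's formula the products in \eqref{eq:KT} are the principal minors of $A$. Hence \eqref{eq:KT} says that $\sum_s\rho_d^{(s)}t^s=\det((1-t)I+tA)$.
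\end{proof}

Next we introduce, for $0<k<1$, the elliptic integrals
\begin{equation}\label{eq:periods}
\alpha(k)=\int_k^1\sqrt{\frac{x-k}{x(1-x^2)}}\,dx,\qquad
\beta(k)=\int_0^k\sqrt{\frac{k-x}{x(1-x^2)}}\,dx,\qquad\omega(k)=-\alpha'(k).
\end{equation}
We have $\alpha(0)=\frac\pi2$, $\alpha(1)=0$, $\beta(1)=\log(3+2\sqrt2)$, and $0\le\beta(k)-\frac\pi2k\ll k^3$. With $\mathbf K(\tau)=\int_0^{\pi/2}(1-\tau\sin^2\theta)^{-1/2}d\theta$, the usual reduction gives
\[
\omega(k)=\frac1{\sqrt{1+k}}\,\mathbf K\Big(\frac{1-k}{1+k}\Big),\qquad\beta'(k)=\frac1{\sqrt{1+k}}\,\mathbf K\Big(\frac{2k}{1+k}\Big).
\]
Hence, for $1\le i\le4$,
\begin{equation}\label{eq:sizes}
\omega\asymp\log\frac2k,\qquad\beta'\asymp\log\frac2{1-k},\qquad\omega^{(i)}\ll k^{-i},\qquad\beta^{(i+1)}\ll(1-k)^{-i},
\end{equation}
and as $k\to1$,
\begin{equation}\label{eq:top}
\omega\to\frac{\pi}{2\sqrt2},\qquad\frac{\pi\beta'}{\omega}=\log\frac{32}{1-k}+o(1).
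\end{equation}
Legendre's relation takes the form
\begin{equation}\label{eq:legendre}
\omega\beta''-\omega'\beta'=\frac{\pi}{4k(1-k^2)}.
\end{equation}
Let $\PP(h)=\prod_{l\ge1}(1-e^{-lh})^{-1}$ be the generating function of partitions. It satisfies $(\log\PP)'(h)\ll h^{-2}$. Jacobi's formula $q\prod_l(1-q^l)^{24}=256\,\tau(1-\tau)^4(\mathbf K(\tau)/\pi)^{12}$, where $q=e^{-\pi\mathbf K(1-\tau)/\mathbf K(\tau)}$, yields
\begin{equation}\label{eq:eta}
e^{h/24}\,\PP(h)=\sqrt{\frac{\pi}{2\omega}}\;k^{-1/6}(1-k^2)^{-1/24}\qquad\text{for }h=\frac{\pi\beta'}{\omega}.
\end{equation}

Partitions enter through the following lemma.

\begin{lemma}\label{lem:part}
Let $1\le W\le\min(s,n-s)$, and suppose that $0<h_-\le\log(\nu_j/\nu_{j+1})\le h_+$ for $|j-s|<W$. Then
\[
\PP(h_+)\prod_{l>W}(1-e^{-lh_+})^2\le\frac{\rho_d^{(s)}}{\nu_1\cdots\nu_s}\le\PP(h_-)\exp\bigg(\sum_{j\le s-W}\frac{\nu_s}{\nu_j}+\sum_{s+W<j\le n}\frac{\nu_j}{\nu_s}\bigg).
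\]
\end{lemma}

\begin{proof}
By \eqref{eq:prod} the middle expression equals
\[
\sum_{\substack{I\subseteq\{1,\dots,n\}\\|I|=s}}\ \prod_{j\le s,\ j\notin I}\frac{\nu_s}{\nu_j}\prod_{j>s,\ j\in I}\frac{\nu_j}{\nu_s},
\]
and all factors are at most $1$. Fix the part of $I$ outside the window $(s-W,s+W]$. The possible parts inside arise from an initial segment of the window by shifting elements to the right, and they correspond to distinct partitions. Each unit shift multiplies the term by a factor in $[e^{-h_+},e^{-h_-}]$. Summing first over the inner parts and then over the outer parts gives the upper bound.

For the outer part $\{1,\dots,s-W\}$, all partitions in a $W\times W$ square occur. They contribute at least $\prod_{l\le2W}(1-e^{-lh_+})\big/\prod_{l\le W}(1-e^{-lh_+})^2$, which gives the lower bound.
\end{proof}

\section{Formul\ae{} for the eigenvalues}\label{sec:eig}

From now on
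\[
N=d+\tfrac12,\qquad\Lambda=\log(2d+1),\qquad k_j=\kappa_j/N^2,\qquad\eta_j=\kappa_j/(2N).
\]
In the next three lemmas we fix $j\le n$, so that $0<k_j<1$, and we write $f,\kappa,\mu,k,\eta$ without the index. Everything will be read off from the second solution
\[
g(x)=f(x)\int_x^{i\infty}\frac{dt}{(t^2-1)f(t)^2}\qquad(\im x>0)
\]
of $Lg=\kappa g$. It satisfies $g\sim x^{-d-1}/(2d+1)$ at infinity and continues analytically to $\R\setminus\{-1,0,1\}$. We normalize $\arg g=0$ on $(1,\infty)$.

\begin{lemma}\label{lem:g}
On the interval between $0$ and $\pm1$ we have
\begin{equation}\label{eq:flux}
\im g=-\frac{\pi f}{2f(\pm1)^2},\qquad(1-x^2)\im(\overline g\,g')=\frac{\pi}{2f(\pm1)^2}.
\end{equation}
The function $g$ has no zeros for $\im x>0$. It has a nonzero limit at $0$, and $\arg g(0)=-j\pi$.
\end{lemma}

\begin{proof}
The integrand has residue $\pm1/(2f(\pm1)^2)$ at $\pm1$. It has no residue at the zeros of $f$ other than $0$, since these are regular points of the equation. Moving the path to the real axis gives the first formula. The second follows from the first and the Wronskian $(x^2-1)(f'g-fg')=1$.

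So $\im(fg)$ is a bounded harmonic function with nonpositive boundary values, and it is negative for $\im x>0$. Hence $g$ has no zeros there, and $-\pi<\arg(fg)<0$. As $x\to0$ we have $fg\sim-x$, so that $\arg(fg)=\arg x-\pi+o(1)$. On the other hand $\arg f=\arg x+(j-1)\pi+o(1)$ by Theorem~\ref{thm:prod}.
\end{proof}

The first estimate is designed for small eigenvalues. Put
\[
\Omega(\eta)=\eta\log(4N)-\im\log\Gamma(1+i\eta).
\]

\begin{lemma}\label{lem:coulomb}
We have $\Omega(\eta)=\frac\pi2(d+1-2j)+O\big((1+\eta^2)/N\big)$.
\end{lemma}

\begin{proof}
For $t>0$ the function $u(t)=\sqrt{\cosh t}\;g(i\sinh t)$ and the Whittaker function $u_0(t)=W_{-i\eta,1/2}(2Nt)$ satisfy $u''=Vu$ and $u_0''=V_0u_0$, where
\[
V=N^2+\frac{2iN\eta}{\sinh t}+\frac1{4\cosh^2t},\qquad V_0=N^2+\frac{2iN\eta}{t}.
\]
We have $u_0(0)=1/\Gamma(1+i\eta)$ and $u_0\sim e^{-Nt}(2Nt)^{-i\eta}$ at infinity. Since $|u_0|^2$ is convex and decays, $u_0$ has no zeros.

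The functions $y=-u'/u$ and $y_0=-u_0'/u_0$ tend to $N$ and solve $y'=y^2-V$ and $y_0'=y_0^2-V_0$. Thus $(\re y)'\le(\re y)^2-N^2$, which forces $\re y\ge N$. Likewise $\re y_0\ge N$.

Suppose that two functions $y_1,y_2$ tend to $N$ and have real parts at least $N$, and let $V_i=y_i^2-y_i'$. Integrating $(y_1-y_2)'=(y_1+y_2)(y_1-y_2)-(V_1-V_2)$ from infinity gives
\begin{equation}\label{eq:ric}
|y_1(t)-y_2(t)|\le\frac1{2N}\sup_{t'\ge t}|V_1(t')-V_2(t')|.
\end{equation}
In particular $|y_0-N|\le\eta/t$. Now let $b(t)=1/\sinh t-1/t$ and $y_1=y_0+i\eta b$. Then
\[
y_1^2-y_1'-V=2i\eta b\,(y_0-N)-\eta^2b^2-i\eta b'-\frac1{4\cosh^2t}\ll\frac{1+\eta^2}{1+t^2}.
\]
By \eqref{eq:ric}, $\int_0^\infty|y-y_1|\,dt\ll(1+\eta^2)/N$. Lemma~\ref{lem:g} gives
\[
\int_0^\infty\im y\,dt=\arg g(0)-\arg g(i\infty)=\frac\pi2(d+1-2j).
\]
Finally, as $t\to\infty$, we have $\int_0^tb=-\log(t/2)+o(1)$ and
\[
\int_0^t\im y_0=\eta\log(2Nt)-\im\log\Gamma(1+i\eta)+o(1),
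\]
the branch being fixed by continuity in $\eta$. So $\int_0^\infty\im y_1\,dt=\Omega(\eta)$.
\end{proof}

\begin{lemma}\label{lem:wkb}
There is an absolute constant $C_0$ such that
\begin{align}
N\alpha(k)-\frac{\alpha''(k)}{3N}&=\pi\Big(j-\frac12\Big)+O\big((Nk)^{-3}\big)&&\text{if }Nk\ge C_0,\label{eq:quant}\\
\log\mu&=N\beta(k)-\frac{\beta''(k)}{3N}+O\big((N(1-k))^{-3}\big)&&\text{if }N(1-k)\ge C_0.\label{eq:tunnel}
\end{align}
\end{lemma}

\begin{proof}
The function $w=\sqrt{x^2-1}\,g$ solves $w''=(N^2Q_0+Q_1)w$ with
\[
Q_0=\frac{x-k}{x(x^2-1)},\qquad Q_1=-\frac1{4(x^2-1)}-\frac1{(x^2-1)^2}.
\]
Let $p_0=\sqrt{Q_0}\sim1/x$ in the upper half-plane. There $\arg x\le\arg(x-k)\le\arg(x-1)$, so $-\pi\le\arg p_0\le0$. Hence $\re\int p_0\,dx$ is nondecreasing along vertical rays directed upwards. On $(0,k)$ and $(1,\infty)$ the function $p_0$ is positive, and on $(-1,0)$ and $(k,1)$ it equals $-i|p_0|$.

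For any function $p$ write $\Sigma(p)=\frac14(p'/p)^2-\frac12(p'/p)'$. We choose
\[
p=Np_0(1+\gamma),\qquad\gamma=\frac{Q_1-\Sigma(p_0)}{2N^2Q_0}.
\]
Let $\Theta$ be the primitive of $p$ with $\Theta=N\log x+o(1)$ at infinity. Then $w_0=p^{-1/2}e^{-\Theta}$ solves $w_0''=(N^2Q_0+Q_1+E)w_0$, where
\[
E=N^2Q_0\gamma^2+\Sigma(p)-\Sigma(p_0).
\]

\emph{The approximation.} Let $x_*$ be one of the points $x_-=-\frac12$, $x_0=\frac k2$, $x_+=\frac{1+k}2$, and let $\delta$ be its distance from $\{-1,0,k,1\}$. Assume that $N\delta$ is large, and put $\varepsilon=(N\delta)^{-3}$. For $x=x_*+it$ with $t\ge0$, set $\ell=\delta+t$. On the disk of radius $\ell/4$ around $x$ we have
\[
|Q_0|\asymp(1+\ell)^{-2},\qquad p_0'/p_0\ll\ell^{-1},\qquad Q_1-\Sigma(p_0)\ll\ell^{-2}(1+\ell)^{-1}.
\]
The last bound uses that the terms $-1/(4x^2)$ cancel at infinity. So $\gamma\ll(1+\ell)(N\ell)^{-2}$ on this disk, and Cauchy's estimates give $E(x)\ll(1+\ell)N^{-2}\ell^{-4}$. Along the ray, therefore,
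\[
\int|p-Np_0|\,dt\ll1,\qquad\int|E/p|\,dt\ll\varepsilon.
\]
By the first bound, $e^{-2(\Theta(x')-\Theta(x))}$ is uniformly bounded for $x'$ above $x$ on the ray. By the second, the Volterra equation
\[
Z(x)=1-\int_x^{i\infty}\frac{1-e^{-2(\Theta(x')-\Theta(x))}}{2p(x')}\,E(x')Z(x')\,dx'
\]
has a solution with $Z=1+O(\varepsilon)$ and $Z'\ll|p|\varepsilon$. The product $w_0Z$ is a decaying solution of the equation for $w$. Comparing at infinity we find $w=cw_0Z$, with the same constant $c>0$ on each ray. In particular,
\begin{equation}\label{eq:LG}
w=c\,p^{-1/2}e^{-\Theta}(1+O(\varepsilon)),\qquad\frac{w'}w=-p-\frac{p'}{2p}+O(N\varepsilon)\qquad\text{at }x_*.
\end{equation}
Here $p'/p$ is real, and $|p|\asymp N$.

\emph{The periods.} Put $R=\frac5{48(x-k)}-\frac3{16x}+\frac{x}{8(x^2-1)}$. Comparing principal parts at $-1,0,k,1$ shows that
\[
Q_1-\Sigma(p_0)=\frac{Q_0}{6(x-k)^2}+2R'-\frac{Q_0'}{Q_0}R .
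\]
Equivalently,
\[
p=Np_0-\frac1{3N}\frac{\partial^2p_0}{\partial k^2}+\frac1N\Big(\frac R{p_0}\Big)'.
\]
Along paths in the upper half-plane we have $\re\int_{x_-}^{x_+}p_0\,dx=\beta(k)$ and $\im\int_{x_0}^2p_0\,dx=-\alpha(k)$. These identities persist when $k$ varies slightly with the endpoints fixed, so we may differentiate them in $k$. The function $R/p_0$ is purely imaginary at $x_\pm$ and real at $x_0$ and $2$. Since $\Theta(2)$ is real, we obtain
\begin{equation}\label{eq:Theta}
\re\big(\Theta(x_+)-\Theta(x_-)\big)=N\beta-\frac{\beta''}{3N},\qquad\im\Theta(x_0)=N\alpha-\frac{\alpha''}{3N}.
\end{equation}

\emph{Conclusion.} At $x_\pm$ we have $p=-i|p|$. So \eqref{eq:flux} and \eqref{eq:LG} give
\[
\frac{\pi}{2f(\pm1)^2}=\im(\overline w\,w')=c^2e^{-2\re\Theta(x_\pm)}(1+O(\varepsilon)).
\]
Taking the quotient and using \eqref{eq:Theta} proves \eqref{eq:tunnel}.

At $x_0$ we have $p>0$, so that $\arg g(x_0)+\frac\pi2=-\im\Theta(x_0)+O(\varepsilon)$. To prove \eqref{eq:quant} it remains to show that $\theta:=\arg g(x_0)+j\pi$ is $O(\varepsilon)$. On $(0,k)$ we have $\kappa/x>d(d+1)$. Since $f(0)=0$, the differential equation then shows that $ff'>0$ there. By \eqref{eq:flux}, $\arg g$ increases on $(0,x_0]$ and does not meet a multiple of $\pi$. Hence $0<\theta<\pi$. As $f$ is proportional to $\im g$, we get at $x_0$
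\[
0<\frac{f'}f=\re\frac{g'}g+\cot\theta\cdot\im\frac{g'}g .
\]
By \eqref{eq:flux} and \eqref{eq:LG}, $-\re(g'/g)\gg N$ and $0<\im(g'/g)\ll N\varepsilon$. Thus $\cot\theta\gg1/\varepsilon$, as required.
\end{proof}

We now solve \eqref{eq:quant}. For $0<\sigma<N/2$ define $k=k(\sigma)$ by $N\alpha(k)=\pi\sigma$. We regard $\omega$ and
\[
D=Nk(1-k^2),\qquad\phi=N\beta,\qquad h=\frac{\pi\beta'}\omega,\qquad\chi=\frac{\pi}{12D\omega}
\]
as functions of $\sigma$, and we denote derivatives in $\sigma$ by dots. From $\dot k=-\pi/(N\omega)$ and \eqref{eq:legendre} we get
\begin{equation}\label{eq:dots}
\dot\phi=-h,\qquad\dot h=-\frac{\pi^3}{4D\omega^3},\qquad\chi=-\frac1{12}\frac{d}{d\sigma}\log\frac{k}{\sqrt{1-k^2}}.
\end{equation}
In particular $h$ is decreasing. By \eqref{eq:sizes}, the logarithmic derivatives of $D$ and $\omega$ are $O(1/(D\omega))$, and each of the next two differentiations of $\dot h$ or $\chi$ gains this factor.

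If $k\ge\frac12$, then $\omega\asymp1$ and $D\asymp\sigma$. If $k\le\frac12$, then $D\omega\asymp N-2\sigma$, and $\omega\ll\Lambda$ as long as $\sigma\le d/2$. Let $\sigma_0$ be a large absolute constant, and let $d$ be large. We call $\sigma$ \emph{admissible} if $\sigma\ge\sigma_0$ and $d-2\sigma\ge\frac14\Lambda^{7/5}$. For such $\sigma$ the number $D$ is large, and
\begin{equation}\label{eq:adm}
Nk\gg\Lambda^{2/5},\qquad\omega\ll D^{5/2},\qquad h\gg1/\omega,\qquad\phi\ge Nk\ge D.
\end{equation}

\begin{lemma}\label{lem:smooth}
If the integers $j$ and $j+1$ are admissible, then
\begin{equation}\label{eq:gap}
\log(\nu_j/\nu_{j+1})=h(j)+O\big(\omega(j)^{-2}D(j)^{-1/2}\big)\ge\tfrac12h(j),\qquad\nu_j\gg e^{Nk(j)}.
\end{equation}
If $s_0\le s$ are admissible integers, then
\begin{equation}\label{eq:sum}
\sum_{s_0<j\le s}\log\mu_j=\mathcal S(s)-\mathcal S(s_0)+O\big(s_0^{-2}+\Lambda^{-4/5}\big),
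\end{equation}
where $\mathcal S(\sigma)=\int_0^\sigma\phi+\frac h{24}+\frac1{12}\log\frac k{\sqrt{1-k^2}}$.
\end{lemma}

\begin{proof}
Let $j$ be admissible, and evaluate all functions at $\sigma=j-\frac12$. We have $Nk_j\ge C_0$, since otherwise Lemma~\ref{lem:coulomb} would give $d-2j\ll\Lambda$. So \eqref{eq:quant} applies. It shows first that $k_j=k(\sigma+O(1))$, and hence that \eqref{eq:tunnel} applies as well. It then gives $k_j-k\ll1/(N^2k\omega)$ and, by Taylor's formula and \eqref{eq:sizes},
\[
k_j-k=\frac{\omega'}{3N^2\omega}+O\Big(\frac1{N^4k^3\omega}\Big).
\]
We insert this in \eqref{eq:tunnel} and use \eqref{eq:sizes} and \eqref{eq:legendre}. The result is
\begin{equation}\label{eq:mu}
\log\mu_j=N\beta+\frac{\omega'\beta'-\omega\beta''}{3N\omega}+O\Big(\frac1{\omega D^3}\Big)=\phi-\chi+O\Big(\frac1{\omega D^3}\Big).
\end{equation}
By \eqref{eq:adm}, $\log\nu_j=\log(\mu_j/2)+O(e^{-D})$ and $\nu_j\gg e^{Nk(j)}$. Taking differences in \eqref{eq:mu} we obtain $\log(\nu_j/\nu_{j+1})=h(j)+O(\omega^{-2}D^{-2}+\omega^{-1}D^{-3}+e^{-D})$. By \eqref{eq:adm} this proves \eqref{eq:gap}.

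The midpoint rule with its first correction term gives
\[
(\phi-\chi)\big(j-\tfrac12\big)=\int_{j-1}^j(\phi-\chi)+\frac{h(j)-h(j-1)}{24}+O\big((D\omega)^{-3}\big),
\]
and by \eqref{eq:dots} the main term is $\mathcal S(j)-\mathcal S(j-1)$. The errors here and in \eqref{eq:mu} add up to
\[
\ll\int_{s_0}^s\frac{d\sigma}{\omega D^3}\ll\int_{k(s)}^{k(s_0)}\frac{N\,dk}{(Nk(1-k))^3}\ll s_0^{-2}+(Nk(s))^{-2}.\qedhere
\]
\end{proof}

\section{The volume ratios for large degree}\label{sec:main}

Let $G$ be the Barnes function, so that $G(s+1)=\prod_{i<s}i!$ for integers $s\geq 1$. We set
\[
\mathcal G(s)=\frac{G(s+1)\,e^{3s^2/4}}{(2\pi)^{s/2}\,s^{s^2/2-1/12}},\qquad
\Xi(\xi)=\prod_\pm G\Big(1\pm\frac{i\xi}2\Big)G\Big(\frac32\pm\frac{i\xi}2\Big).
\]
It is classical that $\mathcal G(s)\to e^{\zeta'(-1)}$ as $s\to\infty$.

\begin{theorem}\label{thm:main}
Let $r=d-2s\ge0$ be the number of real roots, $N=d+\frac12$, and $\Lambda=\log(2d+1)$. The following formul\ae{} hold as $d\to\infty$, uniformly in $s$.
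\begin{enumerate}
\item[(i)] Let $s\ge1$ and $r\ge\Lambda^{7/5}$. With $\alpha,\beta,\omega$ from \eqref{eq:periods}, define $k\in(0,1)$ by $N\alpha(k)=\pi s$. Then
\[
\frac{v_d^{(s)}}{v_d^{(0)}}=(1+o(1))\,\frac{\mathcal G(s)}{2^s}\sqrt{\frac{\pi}{2\omega(k)}}\;
\frac{\exp\big(\frac{N^2}\pi\int_k^1\beta(t)\omega(t)\,dt\big)}{\big(\sqrt2\,Nk(1-k^2)\big)^{1/12}}.
\]
\item[(ii)] Let $r\le\Lambda^{7/5}$. Let $\xi$ be the unique point of $i[0,1]\cup[0,\infty)$ with $\frac2\pi\Lambda\,\xi\coth\frac{\pi\xi}2=r$, and put
\[
z=\sqrt2\cosh\frac{\pi\xi}2,\qquad\vartheta=\frac{\sinh\pi\xi-\pi\xi}{\pi\xi\sinh^2(\pi\xi/2)}.
\]
Then
\[
\frac{v_d^{(s)}}{v_d}=(1+o(1))\,\frac{2\,r^re^{-r}}{r!\,z^r\sqrt\vartheta}\,(2d+1)^{\xi^2/2+1/8}\,\frac{\Xi(\xi)}{\Xi(i/2)}.
\]
Values at $\xi=0$ are defined by continuity, and $0^0=1$.
\end{enumerate}
\end{theorem}

Already for $d=8$ and $s=2$, the main term in (i) is within one percent of $\rho_8^{(2)}$. The constant factor in (i) will come from the case of fixed $s$.

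\begin{lemma}\label{lem:fixed}
For fixed $s\ge1$ and $d\to\infty$,
\[
\rho_d^{(s)}\sim\frac{G(s+1)}{2^s(2\pi)^{s/2}}\,(3+2\sqrt2)^{Ns}\,(8\sqrt2N)^{-s^2/2}.
\]
\end{lemma}

\begin{proof}
Let $T=\sum_{k=1}^nT_{2k}=\rho_d^{(1)}+n$. The quotient $T_{a+1}/T_a=(d+a+1)(d-a)/(a+1)^2$ is decreasing in $a$. For $a=d/\sqrt2+x$ with $x=o(d)$, its logarithm is $-4\sqrt2\,x/d+O(1/d+x^2/d^2)$. So under the distribution $T_a/T$ on the even integers, $x$ is asymptotically normal with variance $d/(4\sqrt2)$, all moments converge, and $|x|>d^{3/5}$ has probability smaller than any power of $d$.

For $s$ independent standard normal variables, the squared Vandermonde determinant has mean $s!\,G(s+1)$. Therefore the terms with $|K|=s$ in \eqref{eq:KT} have a sum asymptotic to
\[
G(s+1)\,T^s\,(8\sqrt2\,d)^{-s(s-1)/2}.
\]
The terms with $|K|<s$ are exponentially smaller. Now use \eqref{eq:KW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
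It suffices to argue along sequences of pairs $(d,s)$ with $d\to\infty$, and we may pass to subsequences. Write the asserted main term as $\mathcal G(s)\mathcal M(s)$. We have $\int_0^s\phi=\frac{N^2}\pi\int_k^1\beta\omega$, so \eqref{eq:eta} gives
\begin{equation}\label{eq:M}
\mathcal M(s)=(\sqrt2N)^{-1/12}\,2^{-s}e^{\mathcal S(s)}\,\PP(h(s)).
\end{equation}

First let $s$ be constant. By \eqref{eq:top}, uniformly for $0<\sigma\le s$, we have $1-k\sim2\sqrt2\,\sigma/N$ and $h=\log(8\sqrt2N/\sigma)+o(1)$. Hence
\[
\int_0^s\phi=Ns\,\beta(1)-\int_0^s(s-\sigma)h(\sigma)\,d\sigma=Ns\log(3+2\sqrt2)+\frac{s^2}2\log\frac{s}{8\sqrt2N}-\frac34s^2+o(1).
\]
Moreover $\sqrt{\pi/(2\omega)}\,(\sqrt2D)^{-1/12}\to s^{-1/12}$. So in this case the assertion is Lemma~\ref{lem:fixed}.

Next we claim that, whenever $s\ge\sigma_0+2$ and $r\ge\Lambda^{7/5}$,
\begin{equation}\label{eq:claim}
\rho_d^{(s)}\sim2^{-s}\mu_1\cdots\mu_s\,\PP(h(s)).
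\end{equation}
In the proof $k,\omega,D,h$ are evaluated at $s$. By \eqref{eq:gap} and the monotonicity of $h$ and of the $\nu_j$,
\begin{equation}\label{eq:left}
\sum_{j\le s-W}\nu_s/\nu_j\ll\omega\,e^{-hW/2}\qquad(0\le W\le s-\sigma_0).
\end{equation}
Taking $W=0$ and using \eqref{eq:adm} and \eqref{eq:gap}, we get $\sum_{j\le s}1/\mu_j\ll\omega e^{-Nk}\to0$. Hence $\nu_1\cdots\nu_s\sim2^{-s}\mu_1\cdots\mu_s$. We now apply Lemma~\ref{lem:part} in two cases.

Suppose that $s/d\to0$. Then $\omega\asymp1$ and $h\to\infty$, and we take $W=1$. The gaps $\log(\nu_j/\nu_{j+1})$ are $\gg1$ for $s\le j\le d/4$. So $\sum_{j>s+1}\nu_j/\nu_s\ll e^{-h/2}+de^{-cd}$ with some $c>0$. Together with \eqref{eq:left}, this shows that both bounds in Lemma~\ref{lem:part} tend to $1$. So does $\PP(h)$.

Suppose that $s/d$ is bounded away from $0$; constants may now depend on this bound. Then $h\asymp1/\omega$, $D\to\infty$, and $r\asymp D\omega\ll D^{7/2}$. We take $W=\lfloor\omega D^{1/2}\rfloor=o(r)$, so that the whole window is admissible. By \eqref{eq:dots} and \eqref{eq:gap} we may choose $h_\pm=h+O(h^2D^{-1/2})$, and then $\PP(h_\pm)\sim\PP(h)$. The remaining factors in Lemma~\ref{lem:part} are $1+O\big((\omega+r)e^{-c\sqrt D}\big)=1+o(1)$. This proves \eqref{eq:claim}.

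Finally let $s\to\infty$, and fix an integer $s_0\ge\sigma_0+2$. We apply \eqref{eq:claim} to $s$ and to $s_0$. By \eqref{eq:sum}, \eqref{eq:M}, and the case of constant $s$,
\[
\log\frac{\rho_d^{(s)}}{\mathcal M(s)}=\log\frac{\rho_d^{(s_0)}}{\mathcal M(s_0)}+O(s_0^{-2})+o(1)=\log\mathcal G(s_0)+O(s_0^{-2})+o(1).
\]
Letting $s_0\to\infty$ shows that $\rho_d^{(s)}/\mathcal M(s)\to e^{\zeta'(-1)}=\lim\mathcal G(s)$.
\end{proof}

For part (ii) we use the generating function of the number of real roots. By \eqref{eq:prod} it is
\begin{equation}\label{eq:Pi}
\Pi(z)=\sum_s\frac{v_d^{(s)}}{v_d}\,z^{d-2s}=z^{d-2n}\prod_{j=1}^n\frac{z^2+\nu_j}{1+\nu_j}.
\end{equation}
For $\re z\ge0$ write $z=\sqrt2\cosh(\pi\xi/2)$ with $|\im\xi|\le1$, and put
\[
\Psi(z)=(2d+1)^{\xi^2/2+1/8}\,\Xi(\xi)/\Xi(i/2).
\]
The same exponent appears for truncated orthogonal matrices in \cite{GP}.

\begin{lemma}\label{lem:Pi}
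Let $\Lambda^{-1}\le z_0\le e^{\sqrt\Lambda}$, and let $z=z_0e^u$ with $u\in\mathbb C$, $|u|\le\frac14$. Then
\[
\log\Pi(z)=\log\Psi(z)+O\big(1/(\Lambda\min(1,z_0))\big).
\]
\end{lemma}

\begin{proof}
Put $\theta_j=\frac1\pi\log\mu_j$ and $\varphi(\eta)=\frac12\log\big(1+\frac{z^2-1}{\cosh\pi\eta}\big)$. Then $\log\Pi(z)=\sum_{j=1}^d\varphi(\theta_j)$. Since $|z^2+\nu|\asymp z_0^2+\nu$ for $\nu\ge0$, differentiation gives
\[
\int_\R|\varphi'|\ll\sqrt\Lambda,\qquad\sup|\varphi'|\le\int_\R|\varphi''|\ll\frac1{\min(1,z_0)}.
\]
On $|\eta|\le\Lambda^4$ we have $\Omega'\sim\Lambda$ and $\Omega''\ll1$. For $|d+1-2j|\le\Lambda^3$ define $\tilde\eta_j$ in this interval by $\Omega(\tilde\eta_j)=\frac\pi2(d+1-2j)$. We claim that
\begin{equation}\label{eq:small}
\theta_j=\tilde\eta_j+O(N^{-1/2}).
\end{equation}
By symmetry we may assume $j\le n$. Either $Nk_j<C_0$, or \eqref{eq:quant} gives $Nk_j\ll N(\frac\pi2-\alpha(k_j))\ll\Lambda^3$. In both cases Lemma~\ref{lem:coulomb} yields $\eta_j=\tilde\eta_j+O(\Lambda^6/N)$, and \eqref{eq:tunnel} yields $\theta_j=\eta_j+O(1/N)$. This proves \eqref{eq:small}.

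For all other $j$ we have $|\theta_j|\ge\Lambda^2$ by monotonicity, and these terms contribute $O(dz_0^2e^{-\pi\Lambda^2})$ in total. The midpoint rule in the variable $\Omega/\pi$ now gives
\[
\log\Pi(z)=\frac1\pi\int_\R\varphi\,\Omega'\,d\eta+O\Big(\frac1\Lambda\int_\R|\varphi''|+\frac1{\Lambda^2}\int_\R|\varphi'|+N^{-1/3}\Big).
\]

It remains to show that the main term equals $\log\Psi(z)$. Both are analytic for $|\im\xi|<1$ and vanish at $\xi=i/2$, so we may compare derivatives for real $\xi$. We have $\partial_\xi\varphi=\frac\pi2\sinh\pi\xi/(\cosh\pi\xi+\cosh\pi\eta)$ and
\[
\int_\R\partial_\xi\varphi\,\cos\eta t\,d\eta=\frac{\pi\sin\xi t}{\sinh t},\qquad
\Omega'(\eta)=\Lambda+\int_0^\infty\Big(\frac{\cos\eta t}{e^t-1}-\frac{e^{-2t}}t\Big)dt ,
\]
the latter by Gauss's integral for $\Gamma'/\Gamma$. So the derivative of the main term is
\[
\Lambda\xi+\int_0^\infty\Big(\frac{\sin\xi t}{(e^t-1)\sinh t}-\frac{\xi e^{-2t}}t\Big)dt .
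\]
The last integral equals $\Xi'(\xi)/\Xi(\xi)$. To see this, apply the representation
\[
\log G(1+w)=\frac w2\log2\pi+\int_0^\infty\Big(\frac{1-e^{-wt}}{4\sinh^2(t/2)}+\frac{w^2}2e^{-t}-\frac wt\Big)\frac{dt}t\qquad(\re w>-1)
\]
to the four factors of $\Xi$, and replace $t$ by $2t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Along $i\to0\to\infty$ the function $\xi\coth(\pi\xi/2)$ increases from $0$ to $\infty$, so $\xi$ is well defined. We have
\[
\xi\ll\Lambda^{2/5},\qquad\min(1,z)\asymp\min(1,r/\Lambda),\qquad r\vartheta\asymp\min(r,\Lambda).
\]
We may assume that either $r\to\infty$ or $r$ is constant.

Let $r\to\infty$. Then Lemma~\ref{lem:Pi} applies with $z_0=z$, and its error term is $o(1)$. Let $\mathcal R$ be the random variable with generating function $x\mapsto\Pi(zx)/\Pi(z)$. Its mean and variance are the first two derivatives of $\log\Pi(ze^u)$ at $u=0$. By Cauchy's estimates we may replace $\Pi$ by $\Psi$ at the cost of $o(1)$.

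The term $\Lambda\xi^2/2$ of $\log\Psi$ contributes exactly $r$ to the mean and $r\vartheta$ to the variance. The rest of $\log\Psi$ is $\frac1\pi\int_\R\varphi\,(\Omega'-\Lambda)\,d\eta$, whose two derivatives are
\[
\ll\int_\R\frac{z^2\log(2+|\eta|)}{z^2+\cosh\pi\eta-1}\,d\eta\ll(1+|\xi|)\log(2+|\xi|)=o(\sqrt{r\vartheta}).
\]
By \eqref{eq:Pi}, $(\mathcal R-d+2n)/2$ is a sum of independent Bernoulli variables. For such a sum $S$ with variance $V\to\infty$, the local limit theorem (see~\cite{Pitman}) states that $\sqrt{2\pi V}\,\mathbb P(S=x)-e^{-(x-\mathbb ES)^2/(2V)}\to0$ uniformly in $x\in\mathbb Z$. Hence
\[
\frac{v_d^{(s)}}{v_d}=z^{-r}\,\Pi(z)\,\mathbb P(\mathcal R=r)\sim\frac{2\,\Psi(z)}{z^r\sqrt{2\pi r\vartheta}},
\]
and Stirling's formula gives the assertion.

Now let $r$ be constant, and write $\lambda=\pi/(\sqrt2\Lambda)$. For $j\le n$ put $l=d+1-2j$. By \eqref{eq:small} we have $\nu_j\sim\lambda^2\pi^2l^2/4$ for fixed $l$, and $\nu_j\gg\lambda^2l^2$ for $l\le\Lambda^3$. The other $\nu_j$ exceed $e^{\Lambda^2}$. By \eqref{eq:Pi} and the products for $\cosh$ and $\sinh$, there are therefore constants $C_d>0$ with
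\[
\Pi(\lambda x)=C_d\,\Psi(0)\big(e^x+(-1)^de^{-x}+o(1)\big),
\]
locally uniformly in $x\in\mathbb C$. For fixed real $x\ge1$ we have $\Psi(\lambda x)\sim\Psi(0)e^x$. So Lemma~\ref{lem:Pi} gives $\limsup|\log C_d|\ll1/x$, and hence $C_d\to1$. Comparing coefficients of $x^r$ yields
\begin{equation}\label{eq:fixedr}
v_d^{(s)}/v_d\sim2\,\Psi(0)\,\lambda^{-r}/r!\,.
\end{equation}
This is the assertion, because in the present case $z=\lambda(r+o(1))$, $\Psi(z)\sim\Psi(0)e^r$, and $\vartheta\to1$; for $r=0$ we have $z=0$ exactly.
\end{proof}

We close with two special cases. The first is \eqref{eq:fixedr}. For $r=0$ it gives back the result of Calegari and Huang~\cite{CH}.

\begin{corollary}
For fixed $r\ge0$, the proportion of contractive polynomials of degree $d\equiv r\pmod2$ with exactly $r$ real roots is asymptotic to
\[
\frac{2\,\Xi(i)}{\Xi(i/2)}\,\frac1{r!}\Big(\frac{\sqrt2\log d}{\pi}\Big)^r(2d)^{-3/8}.
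\]
\end{corollary}

The second is immediate from Theorem~\ref{thm:main}\,(i).

\begin{corollary}
Let $s/d\to x\in(0,\frac12)$, and define $k$ by $\alpha(k)=\pi x$. Then
\[
\lim_{d\to\infty}\frac1{d^2}\log\frac{v_d^{(s)}}{v_d^{(0)}}=\frac1\pi\int_k^1\beta(t)\,\omega(t)\,dt .
\]
\end{corollary}

\end{document}
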